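# A short algebraic proof of the asymptotic number of n-quasigroups of order 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov and Potapov showed that the number of $n$-quasigroups of order 4 is $3^{n+1}2^{2^n+1}(1+O(3^{-n}))$, with an explicit upper bound for $n\ge5$. We give a short, self-contained proof that needs no computer. We write a quasigroup as a polynomial map over $\mathbb F_2$ and show that its partial Jacobian determinants equal 1 as polynomials. Unique factorization then shows that the quasigroup is reducible or semilinear, and a direct count finishes the proof.

## 1. Introduction

An *$n$-quasigroup of order 4* is a map $f:V^n\to V$, with $|V|=4$, that is bijective in each argument when the other arguments are fixed. Let $Q(n)$ be the number of these maps, and put
$$L(n)=3^{n+1}2^{2^n+1}-2^{n+3}3^n .$$

**Theorem 1.** For every $n\ge5$,
$$L(n)\le Q(n)\le(3^{n+1}+1)\,2^{2^n+1}.$$
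In particular, $Q(n)=3^{n+1}2^{2^n+1}\bigl(1+O(3^{-n})\bigr)$.

### Previous work

The lower bound is due to Krotov [1]. Theorem 1 is the main result of Krotov and Potapov [2], where the supporting lemmas are stated without proof. I know of two routes to it in the literature.

1. The argument of [2] is an induction on extensions of partial quasigroups. It starts from a computer enumeration of the 5-quasigroups. The detailed proof [3] uses Krotov's decomposition theory of double-MDS-codes [4], a lemma on linear anti-layers, and a lemma on semilinear layers.
2. Krotov and Potapov [5] later proved that every $n$-quasigroup of order 4 is reducible or semilinear. From this they derived an exact recurrence for $Q(n)$ [6]. The proof in [5] treats $n\le4$ by exhaustion and then splits into four cases according to the largest irreducible retract. One case is imported from [3] and another from [7].

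### What is new

The contribution is a new proof of the structure theorem of [5], and through it of Theorem 1. The proof of the structure theorem has three steps:

- a lemma on $2\times2$ matrices (Lemma 3);
- a polynomial identity (Proposition 4);
- one differentiation (Lemma 5).

The last two steps are, to my knowledge, new. They replace the theory of double-codes, the layer lemmas, the case analysis of retracts, and the exhaustive checks. Only linear algebra and unique factorization of polynomials are assumed, and no cited result is used in the proofs.

Several ingredients are known. The normalization, the count of semilinear loops, and the idea of bounding the reducible loops by counting compositions follow [3]. We sharpen that bound slightly so that $n=5$ can be done by hand. That every permutation of $\mathbb F_2^2$ is affine is classical; see [8] for a recent application to quasigroups. Lemma 3 begins with the $2\times2$ case of a known bound on affine spaces of invertible matrices (see [9]). A different colouring of pairs of arguments appears in one case of [5], and our use of monochromatic components is in the spirit of Gallai's modular decomposition [10].

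## 2. Loops and polynomials

Take $V=\mathbb F_2^2$, with standard basis $e_1,e_2$. All rings below have characteristic 2. For two vectors of length two, write $[a,b]=\det(a,b)$.

There are $4\cdot6=24$ invertible affine maps of $V$, so every permutation of $V$ is affine. Hence a quasigroup is affine in each argument.

Call a quasigroup $f$ a *loop* if $f(0,\dots,0,x_i,0,\dots,0)=x_i$ for every $i$. Restricting to the coordinate axes shows that each quasigroup is uniquely of the form $c+g(A_1x_1,\dots,A_nx_n)$, where $g$ is a loop, $c\in V$ and $A_i\in GL_2(\mathbb F_2)$. So, if $\ell_n$ is the number of $n$-ary loops,
$$Q(n)=4\cdot6^n\,\ell_n. \tag{1}$$

For $0\ne v\in V$, a loop $f$ is *$v$-semilinear* if
$$[v,f(x_1,\dots,x_n)]=[v,x_1]+\dots+[v,x_n].$$
It is *semilinear* if this holds for some such $v$. It is *reducible* if
$$f=h\bigl(g((x_i)_{i\in B}),\,(x_k)_{k\notin B}\bigr) \tag{2}$$
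for some loops $g,h$ and some $B\subset\{1,\dots,n\}$ with $2\le|B|\le n-1$.

In Sections 3 and 4 we prove the structure theorem of [5], in the form stated in [6].

**Theorem 2.** Every $n$-ary loop of order 4 is reducible or semilinear.

Regard each $x_i$ as a *block* of two indeterminates, and let $R$ be the polynomial ring over $\mathbb F_2$ in all $2n$ indeterminates. A map that is affine in each argument is determined by its values on $\{0,e_1,e_2\}^n$. Interpolating there, we represent each quasigroup by a unique vector $f\in R^2$ of degree at most 1 in each block.

Identities in Sections 3 and 4 are identities of polynomials or rational functions: we never reduce $z^2$ to $z$. Define $M_i$ and $\beta_{ij}$ as follows.

- Write $f=M_ix_i+b_i$, where the $2\times2$ matrix $M_i$ and the vector $b_i$ do not involve $x_i$.
- For $i\ne j$, let $\beta_{ij}(x_i,x_j)$ be the sum of the terms of $f$ that involve both $x_i$ and $x_j$. Thus $\beta_{ij}$ is a vector-valued bilinear map whose coefficients are polynomials in the other blocks.

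## 3. The Jacobian identity

**Lemma 3.** Let $K$ be a field of characteristic 2. Suppose that the map $K^2\times K^2\to K^2$ given by
$$F(x,y)=c+Ax+A'y+\beta(x,y),$$
with $A,A'$ matrices and $\beta$ bilinear, is bijective in each argument. Then $\det(A+\beta(\cdot,y))$ does not depend on $y$. Moreover, if $\beta\neq0$, there are nonzero $u,w,v\in K^2$ with
$$\beta(x,y)=[u,x]\,[w,y]\,v,\qquad Au\in Kv,\qquad A'w\in Kv .$$

*Proof.* We may assume $\beta\ne0$. Consider the linear space of matrices
$$W=\{A^{-1}\beta(\cdot,y):y\in K^2\}.$$
The matrix $I+N$ is invertible for every $N\in W$. Since $W$ is closed under scaling, no member of $W$ has a nonzero eigenvalue in $K$.

Suppose $\dim W=2$. The linear map $W\to K^2$, $N\mapsto Ne_1$, misses $e_1$, so it kills some $N\ne0$. This $N$ has zero first column. It is triangular, so its diagonal is zero. Hence $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in W$. Using $e_2$ instead gives $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\in W$. The sum of these two matrices has eigenvalue 1, a contradiction.

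Thus $\beta(\cdot,w)=0$ for some $w\ne0$. By symmetry, $\beta(u,\cdot)=0$ for some $u\ne0$. So $\beta$ factors through the one-dimensional spaces $K^2/Ku$ and $K^2/Kw$, that is, $\beta(x,y)=[u,x][w,y]v$ with $v\ne0$. Now
$$\det(A+\beta(\cdot,y))=\det A\cdot\bigl(1+[w,y]\,[u,A^{-1}v]\bigr).$$
This never vanishes, while $[w,y]$ takes every value in $K$. Hence $[u,A^{-1}v]=0$. So the determinant is constant and $Au\in Kv$. By symmetry, $A'w\in Kv$. ∎

For a quasigroup, $\det M_i$ takes the value 1 at every point of $V^n$. The next proposition says that it is the constant polynomial 1. Consequently $f$ remains a quasigroup over every extension field of $\mathbb F_2$.

**Proposition 4.** For every $n$-quasigroup of order 4 and every $i$, we have $\det M_i=1$ in $R$.

*Proof.* We use induction on $n$, the case $n=1$ being clear. Let $n\ge2$. By symmetry it suffices to treat $i=1$.

The polynomial $E=1+\det M_1$ has degree at most 2 in each of the blocks $x_2,\dots,x_n$. By induction, it becomes the zero polynomial when any one of these blocks is replaced by a point of $V$.

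The polynomials of degree at most 2 in a block $(p,q)$ have the basis
$$1,\quad p,\quad q,\quad pq,\quad p^2+p,\quad q^2+q .$$
The first four are linearly independent as functions on $V$, and the last two vanish on $V$. So when $E$ is expanded in products of these basis elements, only the last two occur in each block. Writing $\wp(p,q)=(p^2+p,\,q^2+q)$, we obtain
$$\det M_1=1+\Lambda(\wp x_2,\dots,\wp x_n), \tag{3}$$
where $\Lambda$ is a multilinear form with coefficients in $\mathbb F_2$.

Fix $a_2,\dots,a_n\in V$. Over the field $K=\mathbb F_2(t)$, consider
$$F(x,y)=f(x,y,ta_3,\dots,ta_n),\qquad x,y\in K^2 .$$
Note that $\wp(ta)=(t^2+t)a$ for $a\in V$. By (3), the affine map $x\mapsto F(x,y)$ therefore has determinant
$$1+\Delta\,(\zeta^2+\zeta),\qquad\text{where }\ \Delta=(t^2+t)^{n-2},\quad \zeta=\Lambda(y,a_3,\dots,a_n)\in K .$$

This determinant is never zero. Otherwise, writing $\zeta=r/s$ with coprime $r,s\in\mathbb F_2[t]$ and $s\neq0$, we would have $\Delta\,r(r+s)=s^2$. Then $r$ and $r+s$ would divide $s^2$ and be coprime to $s$. Both would equal 1, giving $s=0$.

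So $F$ is bijective in $x$. The same argument applied to $M_2$ shows that it is bijective in $y$. By Lemma 3, the determinant above does not depend on $y$. Comparing $y=0$ with $y=ta_2$ gives
$$(t^2+t)^{n-1}\Lambda(a_2,\dots,a_n)=0 .$$
The $a_j$ were arbitrary, so $\Lambda=0$. ∎

## 4. Proof of Theorem 2

Fix a loop $f$. Call a vector in $R^2$ *primitive* if its two entries are coprime. The ring $R$ has unique factorization and its only unit is 1. Hence every nonzero vector over its fraction field is proportional to exactly one primitive vector. By Proposition 4, each $M_i$ is invertible over $R$, so it maps primitive vectors to primitive vectors.

### Colouring the pairs of arguments

Call a pair $ij$ of distinct indices an *edge* if $\beta_{ij}\ne0$. By Proposition 4, Lemma 3 applies to $f$ as a function of $x_i,x_j$, over the field of rational functions in the other blocks. For an edge $ij$ it gives
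$$\beta_{ij}(a,b)=\kappa\,[u,a]\,[w,b]\,v,\qquad M_iu=v=M_jw. \tag{4}$$
Here we have scaled $u,w,v$ to be primitive, and $\kappa$ is a nonzero scalar. None of $\kappa,u,w,v$ involves $x_i$ or $x_j$. To see that $M_iu=v$, note that in the notation of Lemma 3 we have $M_iu=Au+\beta_{ij}(u,x_j)=Au$. This vector is primitive and proportional to $v$, so it equals $v$. The same argument gives $M_jw=v$.

We call $v$, the primitive vector spanning the image of $\beta_{ij}$, the *colour* of the edge $ij$.

The eight coefficients of $\beta_{ij}$ are the products $\kappa u_rw_sv_t$ with $r,s,t\in\{1,2\}$. No prime of $R$ divides all the $u_rw_sv_t$, so $\kappa\in R$. For an indeterminate $z$, let $\deg_z$ denote the largest degree in $z$ of an entry or coefficient. Then
$$\deg_z\kappa+\deg_zu+\deg_zw+\deg_zv=\deg_z\beta_{ij}\le1. \tag{5}$$
In particular, each indeterminate occurs in at most one of $u,w,v$.

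**Lemma 5.** Let $ij$ be an edge of colour $v$. Let $k$ be a third index such that neither $ik$ nor $jk$ is an edge of colour $v$. Then:

(a) $M_i^{-1}M_j$ does not involve $x_k$;

(b) if $v$ does not involve $x_k$, then $ik$ is not an edge.

*Proof.* Let $z$ be either indeterminate of the block $x_k$, and let $\partial=\partial/\partial z$. Put
$$N_i=(\partial M_i)M_i^{-1},\qquad N_j=(\partial M_j)M_j^{-1}.$$

We have $\partial M_i=\beta_{ik}(\cdot,e)$, where $e\in\{e_1,e_2\}$ corresponds to $z$. If $ik$ is not an edge, then $N_i=0$. If it is an edge, with data $\kappa',u',w',v'$ as in (4), then $M_iu'=v'$ and $\det M_i=1$ give
$$N_ia=\kappa'\,[w',e]\,[v',a]\,v'.$$
Here $[v',v]\ne0$, because $v'$ and $v$ are distinct primitive vectors. In both cases,
$$N_i^2=0,\qquad\text{and}\qquad N_iv=0\ \text{ implies }\ N_i=0. \tag{6}$$
The same holds for $N_j$.

Differentiating $v=M_iu=M_jw$ gives
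$$\partial v=N_iv+M_i\,\partial u=N_jv+M_j\,\partial w. \tag{7}$$
We show that $N_i=N_j$.

*Case $\partial v\ne0$.* By (5), $\partial u=\partial w=0$. So $N_i$ and $N_j$ both send $v$ to $\partial v$. Their squares are zero, so both send $\partial v$ to 0. It follows that $v$ and $\partial v$ are linearly independent and that $N_i=N_j$.

*Case $\partial v=0$.* By (5), one of $\partial u,\partial w$ is zero; by symmetry, say $\partial w=0$. Then (7) and (6) give $N_j=0$. So $z$ does not occur in $M_j$. Hence it does not occur in $\beta_{ij}$, nor, by (5), in $u$. Now (7) and (6) give $N_i=0$ as well.

Write $N=N_i=N_j$. Since $M_i$ and $M_j$ have degree at most 1 in $z$,
$$M_i|_{z=0}=(I+zN)M_i,\qquad M_j|_{z=0}=(I+zN)M_j .$$
So $M_i^{-1}M_j$ is unchanged on setting $z=0$. This proves (a).

Under the hypothesis of (b), the second case applies to both indeterminates of $x_k$. So $M_i$ does not involve $x_k$, and $\beta_{ik}=0$. ∎

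### Completion of the proof

For each colour that occurs, consider the graph on $\{1,\dots,n\}$ formed by the edges of that colour.

**Suppose one of these graphs is disconnected.** Let $v$ be its colour, and let $B$ be a component that contains an edge. Then $2\le|B|\le n-1$. Write $x=(x_i)_{i\in B}$ and $y=(x_k)_{k\notin B}$.

For each edge $ij$ of colour $v$ in $B$, Lemma 5(a) shows that $M_i^{-1}M_j$ does not involve $y$. Equivalently,
$$M_i(x,y)\,M_i(x,0)^{-1}=M_j(x,y)\,M_j(x,0)^{-1}.$$
Since $B$ is connected, the matrix $P=M_i(x,y)M_i(x,0)^{-1}$ is the same for all $i\in B$. Its $i$th expression does not involve $x_i$, so $P=P(y)$.

In $f(x,y)-P(y)f(x,0)$, the coefficient matrix of each $x_i$ with $i\in B$ is zero. Therefore
$$f(x,y)=P(y)\,f(x,0)+b(y)$$
for some $b(y)$. Put $g(x)=f(x,0)$ and $h(\xi,y)=P(y)\xi+b(y)$. Then $f=h(g(x),y)$, and $g$ is a loop. The map $h$ is also a loop, because it is obtained from $f$ by setting all but one of the arguments in $B$ to zero. So $f$ is reducible.

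**Suppose all these graphs are connected.** Then every index lies on an edge of every colour that occurs. The colour of an edge at $i$ does not involve $x_i$. Hence every colour is a constant vector in $V$.

Assume that there are two different colours. Then there are edges $ij$ and $ik$ of different colours. The pair $jk$ fails to have at least one of these two colours. After exchanging $j$ and $k$ if necessary, it does not have the colour of $ij$. Lemma 5(b) now says that $ik$ is not an edge, a contradiction.

So there is a nonzero $v\in V$ such that every edge has colour $v$. Then $[v,\beta_{ij}]=0$ for all $i\ne j$, so no monomial of $[v,f]$ involves two blocks. Since $f$ is a loop, $[v,f]=\sum_i[v,x_i]$. So $f$ is semilinear. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

### Semilinear loops

Fix $v\neq0$, choose coordinates in which $v=(0,1)$, and write $x_i=(p_i,q_i)$. A $v$-semilinear loop has first coordinate $\sum_ip_i$. Changing a single $q_i$ must therefore change its second coordinate. So
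$$f=\Bigl(\sum_ip_i,\ \sum_iq_i+\lambda(p_1,\dots,p_n)\Bigr)$$
for a Boolean function $\lambda$. Conversely, every such map is a quasigroup, and it is a loop exactly when $\lambda$ vanishes on the $n+1$ words of weight at most 1. Hence the number of $v$-semilinear loops is
$$\alpha_n=2^{2^n-n-1}.$$

A loop that is semilinear for two different vectors $v$ equals $x_1+\dots+x_n$, and this loop is semilinear for all three. So there are
$$s_n=3\alpha_n-2$$
semilinear loops. Let $r_n=\ell_n-s_n$ be the number of the remaining loops. Since $4\cdot6^ns_n=L(n)$, equation (1) becomes
$$Q(n)=L(n)+4\cdot6^n\,r_n. \tag{8}$$
This proves the lower bound for every $n\ge1$. For the upper bound it suffices to show that
$$4\cdot6^n\,r_n\le2^{2^n+1}\qquad(n\ge5). \tag{9}$$

### The remaining loops

By Theorem 2, a loop $f$ that is not semilinear has a representation (2). Choose one with $m=|B|$ minimal. Then $g$ is not reducible, since a reduction of $g$ would give a reduction of $f$ with a smaller set. So $g$ is semilinear, again by Theorem 2.

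The loops $g$ and $h$ are not both $v$-semilinear for the same $v$, because $f$ would then be $v$-semilinear. For a given $B$ this excludes exactly $3\alpha_m\alpha_{n+1-m}-2$ pairs $(g,h)$. Indeed, each $v$ excludes $\alpha_m\alpha_{n+1-m}$ pairs, and the only overlap is the pair of two plain sums, which is counted three times. Therefore
$$r_n\le\sum_{m=2}^{n-1}\binom nm\Bigl(s_m\,\ell_{n+1-m}-(3\alpha_m\alpha_{n+1-m}-2)\Bigr). \tag{10}$$

**The case $n=5$.** We have $(\alpha_2,\alpha_3,\alpha_4)=(2,16,2048)$ and $(s_2,s_3,s_4)=(4,46,6142)$. Inequality (10) gives, in turn,
$$
\begin{aligned}
r_2&=0, & \ell_2&=4,\\
r_3&\le3(4\cdot4-10)=18, & \ell_3&\le64,\\
r_4&\le6(4\cdot64-94)+4(46\cdot4-94)=1332,\quad & \ell_4&\le7474,
\end{aligned}
$$
and
$$r_5\le10(4\cdot7474-12286)+10(46\cdot64-766)+5(6142\cdot4-12286)=259290<2^{18}.$$
Since $4\cdot6^5=31104<2^{15}$, inequality (9) holds for $n=5$.

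**Larger $n$.** We show by induction that $\ell_n\le4\alpha_n$ for all $n\ge2$. The values above give this for $n\le4$. Let $n\ge5$. For $2\le m\le n-1$ we have $2^m+2^{n+1-m}\le2^{n-1}+4$, and so
$$\alpha_m\alpha_{n+1-m}\le2^{2^{n-1}-n+1}.$$
By (10) and the induction hypothesis,
$$r_n\le2^n\cdot16\cdot2^{2^{n-1}-n+1}=2^{2^{n-1}+5}. \tag{11}$$
This is at most $\alpha_n$, because $n+6\le2^{n-1}$. Hence $\ell_n=s_n+r_n\le4\alpha_n$, which completes the induction.

Finally, for $n\ge6$ we have $3n+6\le2^{n-1}$, so (11) gives
$$4\cdot6^n\,r_n\le2^{2^{n-1}+3n+7}\le2^{2^n+1}.$$
This proves (9), and with it Theorem 1. ∎

**Remark.** Equations (8) and (11) also give the sharper estimate
$$0\le Q(n)-L(n)\le6^n\,2^{2^{n-1}+7}\qquad(n\ge5).$$
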